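\documentclass[aps,pra,reprint,longbibliography]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage{braket}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newcommand{\e}{\epsilon}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\UU}{\mathcal{U}}

\begin{document}

\title{Exact preparation of quantum solitons in transmon arrays with a single flux line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The excitations of a transmon array are bosons with on-site attraction $U$ and hopping $J$, and they bind into quantum solitons. A localized soliton can be approximated by loading all the bosons on one transmon and briefly detuning it, with an infidelity of order $(J/U)^4$. We prove that shaping the same detuning removes this error entirely. For any boson number, any finite lattice, and any positive bounds on the amplitude and slope of the detuning, there is a piecewise linear pulse that prepares the soliton exactly. Its duration stays bounded as $J\to0$, although the soliton hopping time diverges. In arbitrarily long chains, an infidelity $O[(J/U)^{2r+2}]$ is attainable for every $r$, in a time independent of $J$ and of the length. We show that this time must grow at least as $r^2/|U|$. The exact pulses come from an existence proof; we also give a two-step pulse in closed form that lowers the leading infidelity for three bosons by a factor of about nine.
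\end{abstract}


\maketitle

\section{Introduction}

A quantum simulator is only as useful as the states that can be prepared in it. The easily accessible states are products of local excitations, whereas the quasiparticles of an interacting model are dressed by virtual hopping processes. Transmon arrays are a clear example. They realize the Bose-Hubbard (BH) model with attractive interaction~\cite{Hacohen,Mansikkamaki}, whose lowest band consists of bound states of all $N$ bosons, known as quantum solitons~\cite{Scott,Naldesi}. Microwave pulses produce instead a boson stack, the Fock state with every boson on one site. A stack has weight outside the soliton band, and this weight appears in its quantum walk as fast single-particle components~\cite{Blain23}.

Blain, Marchegiani, Amico, and Catelani recently defined a localized soliton by projecting a stack onto the soliton band, and proposed to prepare it by holding the initial transmon at a constant detuning, or pinning, for a short time~\cite{Blain26}. They report a fidelity of $99.8\%$ for $N=2$ and $U=-10J$. Their pulse matches the soliton to first order in $J/U$. Related approximate methods include lattice ramps that mimic a Schrieffer-Wolff transformation~\cite{Kale} and derivative-based suppression of leakage~\cite{Motzoi}. Exact reachability is usually studied with Lie-algebraic criteria~\cite{JS}, which have been applied to the BH dimer~\cite{Giorda} and to locally controlled spin networks~\cite{Burgarth,Stojanovic}. These criteria hold at fixed couplings and do not say how the required time behaves when the couplings become weak.

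In this work we show that the control used in Ref.~\cite{Blain26}, the frequency of a single transmon, suffices to prepare the localized soliton with fidelity exactly one. Moreover, the duration can be kept fixed as $J\to0$. It is then arbitrarily short compared with both the single-particle hopping time $1/J$ and the soliton hopping time, which scales as $|U|^{N-1}/J^N$. This holds even though the pulse must set the amplitude of every Fock state, including the distant stacks that are degenerate with the initial one. We also find that accuracy has a cost: matching the soliton through order $r$ takes a time at least quadratic in $r$.

Section~\ref{sec:model} introduces the model and the target state. In Sec.~\ref{sec:prep} we determine the error of constant pinning, reduce it with a second step, and then state the results on exact preparation. Section~\ref{sec:limit} presents the speed limit, and Sec.~\ref{sec:concl} discusses what remains open. The longer derivations are in the appendices.

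\section{Quantum solitons under single-site control}
\label{sec:model}

We consider $N\ge2$ bosons on $M$ sites with interaction $U<0$. The chemical potential is uniform except for a detuning $\Delta\mu(t)$ on one site, labeled $0$. We set $\hbar=1$ and measure time in units of $1/|U|$. Up to a multiple of the identity, the BH Hamiltonian is
\begin{equation}
H(t)=D+\e K+\nu(t)Q ,
\label{eq:H}
\end{equation}
with $\e=J/|U|$, $\nu=-\Delta\mu/|U|$, and
\begin{align}
D&=\tfrac12N(N-1)-\tfrac12\sum_jn_j(n_j-1),\\
K&=\sum_{i\ne j}\kappa_{ij}b_i^\dagger b_j,\qquad Q=N-n_0 .
\end{align}
Here $b_j$ annihilates a boson on site $j$ and $n_j=b_j^\dagger b_j$. The real symmetric matrix $\kappa$ describes the lattice, and we assume only that site $0$ is coupled to some other site. In a uniform chain, $\kappa_{ij}=1$ for $|i-j|=1$ and $\kappa_{ij}=0$ otherwise.

The operator $D$ counts the pairs of bosons that sit on different sites. It vanishes on the $M$ stacks $\ket{N_j}$, and its next eigenvalue is
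\begin{equation}
a=N-1 .
\end{equation}
Let $\mathcal P_B$ project onto the lowest $M$ eigenstates of $D+\e K$. As in Ref.~\cite{Blain26}, the target is the projected stack
\begin{equation}
\ket{\psi_P}=\frac{\mathcal P_B\ket{N_0}}{\|\mathcal P_B\ket{N_0}\|}.
\end{equation}
It is defined when levels $M$ and $M+1$ are distinct and the projection is nonzero. Both conditions hold for small $\e$, where
\begin{equation}
\mathcal P_B=\sum_{k\ge0}\oint_{|z|=a/2}\frac{dz}{2\pi i}\,
\frac1{z-D}\Big(\e K\frac1{z-D}\Big)^k .
\label{eq:resolvent}
\end{equation}
A protocol starts from $\ket{N_0}$ and applies a pulse $\nu(t)$ of duration $T$. Its infidelity is $\mathcal I=1-|\langle\psi_P|\psi(T)\rangle|^2$.

\section{Preparing quantum solitons with shaped pulses}
\label{sec:prep}

\subsection{Limits of constant pinning and a two-step pulse}
\label{sec:twostep}

Consider a uniform chain with at least two sites on each side of site $0$. In its analytical form, the protocol of Ref.~\cite{Blain26} holds $\nu=a$ for a time $\pi/2a$. This gives the correct leading amplitude to the states one hop away from the stack, but not to those two hops away. In Appendix~\ref{app:second} we find
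\begin{equation}
\mathcal I=C\e^4+O(\e^6),
\label{eq:C}
\end{equation}
with $C\simeq28.2$ for $N=2$ and $C\simeq0.69$ for $N=3$. At $\e=0.1$ the first value is consistent with the fidelity quoted in the Introduction, which was obtained by optimizing the pinning numerically. We also show there that no constant pinning of bounded duration achieves $\mathcal I=o(\e^4)$.

Part of the error can be removed with a second step, in the spirit of input shaping~\cite{Singer}:
\begin{equation}
\nu=\begin{cases}2a&\text{for a time }\pi/3a,\text{ and then}\\
a/5&\text{for a time }5\pi/6a .\end{cases}
\label{eq:twostep}
\end{equation}
For $N=3$ this pulse gives $C\simeq0.078$. For $N\to\infty$ it lowers $C$ by the factor $81(4+\pi^2)/(36+\pi^2)\simeq24$. It does not change the order of the error, however, and it is not suited to $N=2$, where two hops already lead to another stack.

\subsection{Exact preparation of a localized soliton}
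\label{sec:exact}

A flux line has a limited range and a limited tuning rate. We therefore fix two arbitrary positive numbers $\nu_{\max}$ and $\sigma$. We call a pulse \emph{admissible} if it is continuous, consists of finitely many linear ramps, and satisfies
\begin{equation}
\nu(0)=\nu(T)=0,\quad 0\le\nu\le\nu_{\max},\quad|\dot\nu|\le\sigma .
\end{equation}

\paragraph*{Result 1 (exact preparation):}
Fix a finite lattice, $N\ge2$, $\nu_{\max}$, and $\sigma$.
\begin{enumerate}
\item[(i)] For every $\e>0$ at which $\ket{\psi_P}$ is defined, some admissible pulse gives $\mathcal I=0$.
\item[(ii)] There are $\tau<\infty$ and $\e_0>0$ such that, for all $0<\e<\e_0$, this pulse can be chosen with the same duration $T=\tau$. The ramps start and end at times independent of $\e$, and the values of $\nu$ at those times are analytic in $\e$.
\end{enumerate}
The lattice may have any dimension and unequal couplings, and site $0$ need not be central.

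The difficulty in (ii) is that the pinning has no effect at $\e=0$, so one cannot simply perturb a solution found there. We instead rescale each direction of the dynamical Lie algebra by the power of $\e$ at which it first appears. This is a contraction of the algebra~\cite{IW}, similar to the nilpotent approximation of vector fields~\cite{RS}, and it leaves a nontrivial control problem at $\e=0$. In Appendix~\ref{app:algebra} we prove that the soliton stays at finite coordinates after the rescaling. In Appendix~\ref{app:control} we solve the limiting problem and continue the solution to $\e>0$ with the implicit function theorem, which leaves no remainder. Part (i) is proved in Appendix~\ref{app:finite}.

\subsection{Pulses independent of the chain length}
\label{sec:long}

The constants in Result~1 depend on the lattice. In a long array, one can use the pulse designed for a short segment. Let $\tau_r$ and $\e_r$ be the constants of Result~1(ii) for the uniform chain with sites $-r,\dots,r$.

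\paragraph*{Result 2 (arbitrary order):}
Apply the exact pulse for this segment to any uniform chain with at least $r$ sites on each side of site $0$. If $\e<\e_r$ and $\eta=4N\e/a\le1/3$, then
\begin{equation}
\sqrt{\mathcal I}\le\frac{2(2N\e\tau_r)^{r+1}}{(r+1)!}+6\eta^{r+1}.
\label{eq:long}
\end{equation}
Thus $\mathcal I=O(\e^{2r+2})$ uniformly in $M$. The scaling in Eq.~\eqref{eq:C} is that of the case $r=1$.

To derive Eq.~\eqref{eq:long}, note that a boson needs $r+1$ hops to leave the segment. The Dyson series for $\ket{\psi(T)}$ in the two chains therefore agree through order $\e^r$. Since $\|K\|\le2N$, each remainder has norm at most $(2N\e\tau_r)^{r+1}/(r+1)!$, which gives the first term. The two series for $\mathcal P_B\ket{N_0}$ agree to the same order. The $k$th term of Eq.~\eqref{eq:resolvent} has norm at most $\eta^k$, so the two projected vectors differ by at most $3\eta^{r+1}$ and have norm at least $1/2$. The normalized soliton of the segment thus lies within $6\eta^{r+1}$ of the line spanned by $\ket{\psi_P}$. Since $\sqrt{\mathcal I}$ is the distance from $\ket{\psi(T)}$ to that line, the triangle inequality gives Eq.~\eqref{eq:long}.

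\section{Speed limit for soliton preparation}
\label{sec:limit}

The duration must increase with the order. To leading order in $\e$, the amplitude for one boson to travel $r$ sites in a time $\tau$ is at most $\sqrt N(\e\tau)^r/r!$. In the soliton this amplitude has modulus $\sqrt N(\e/a)^r$. Matching the two requires $a\tau\ge(r!)^{1/r}$, which is linear in $r$. With a single flux line the actual cost is higher.

\paragraph*{Result 3 (quadratic speed limit):}
For each $N\ge2$ there is $c_N>0$ with the following property. Take a uniform chain with at least $r\ge1$ sites on one side of site $0$. Suppose that pulses of duration at most $\tau$ give $\mathcal I=o(\e^{2r})$ along a sequence $\e\to0$. Then
\begin{equation}
\tau\ge c_Nr^2 .
\label{eq:limit}
\end{equation}
The pulses may be arbitrary real integrable functions depending on $\e$, with no bound on amplitude or slope.

In particular $\tau_r\ge c_Nr^2$, and in a uniform chain the duration in Result~1(ii) is at least $c_N\lfloor M/2\rfloor^2$.

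The bound, derived in Appendix~\ref{app:limit}, comes from a conflict between two tails of the soliton. If $\tau\ll r^2$, the tail in which one boson has left site $0$ can be matched only if the pinning is effectively off during a long final interval. But during that interval the bound state begins its quantum walk. This spoils the tail in which all $N$ bosons have left, and the earlier part of the pulse is too short to compensate.

\section{Conclusions}
\label{sec:concl}

We have shown that the residual infidelity of the protocol of Ref.~\cite{Blain26} is due to the shape of its pulse. With the same initial state and the same flux line, the localized soliton can be prepared exactly, in a time that stays bounded at weak hopping. In long chains every order in $J/U$ can be reached with a pulse independent of the length, and order $r$ requires a time of at least $c_Nr^2/|U|$.

Results 1 and 2 are existence statements. The proof gives no explicit values for $\tau$ or $\e_0$, and at a specified ratio such as $J/|U|=0.1$ it guarantees only a finite duration. Equation~\eqref{eq:twostep} is the only new pulse that we give in closed form. All our statements concern the closed BH model, without relaxation or flux dependence of the hopping. Natural next steps are to search numerically for short exact pulses and to decide whether the scaling in Eq.~\eqref{eq:limit} can be attained.

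\appendix

\section{Amplitudes to second order in the hopping}
\label{app:second}

In a uniform chain, the leading amplitudes of the states at most two hops from the stack are
\begin{align*}
\ket{(N-1)_0\,1_{\pm1}}&:\ \e\sqrt N\,x,\\
\ket{(N-1)_0\,1_{\pm2}}&:\ \e^2\sqrt N\,y,\\
\ket{(N-2)_0\,1_{-1}1_1}&:\ 2\e^2\sqrt{Na}\,p_1,\\
\ket{(N-2)_0\,2_{\pm1}}&:\ \e^2\sqrt{2Na}\,p_2 .
\end{align*}
With $w=a+\nu$, the Schr\"odinger equation gives
\begin{gather}
i\dot x=wx+1,\qquad i\dot y=wy+x,\nonumber\\
i\dot p_m=(2w-m)p_m+x,
\label{eq:xyp}
\end{gather}
with zero initial values. By Eq.~\eqref{eq:resolvent}, the target values are $x^P=-1/a$, $y^P=1/a^2$, and $p_m^P=1/[a(2a-m)]$. The exception is $N=m=2$, where a double pole gives $p_2^P=-1$.

The infidelity is even in $\e$, because $b_j\to(-1)^jb_j$ reverses the sign of $K$. A fixed pulse with $x(T)=x^P$ therefore obeys Eq.~\eqref{eq:C} with
\begin{equation}
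C=2N|y-y^P|^2+4Na\sum_{m=1}^2|p_m-p_m^P|^2 .
\label{eq:Cformula}
\end{equation}
For constant $w$, the solution of Eq.~\eqref{eq:xyp} is
\begin{align}
x&=-1/w+\xi e^{-iwt},\nonumber\\
y&=1/w^2+(\zeta-i\xi t)e^{-iwt},\label{eq:sol}\\
p_m&=\frac1{w(2w-m)}+\frac{\xi e^{-iwt}}{m-w}+\zeta_me^{-i(2w-m)t}.\nonumber
\end{align}
The constants $\xi,\zeta,\zeta_m$ are fixed by the values at the start of the step, and vanishing denominators are treated as limits.

For $w=2a$ and $T=\pi/2a$, we obtain $x=x^P$ and $y=(2+i\pi)/4a^2$. For $N=2$ the remaining amplitudes are $p_1=(2+i)/3$ and $p_2=(2+i\pi)/4$, so $C=187/9+3\pi^2/4$. For $N=3$ they are $p_1=(5+2e^{i\pi/4})/42$ and $p_2=(2+i)/12$, so $C\simeq0.69$.

For the pulse in Eq.~\eqref{eq:twostep}, the first step ends at $x=-2/3a$ and $y=(2+i\pi)/9a^2$. The second ends at $x=x^P$ and $y=(42+i\pi)/36a^2$. For $N=3$, Eq.~\eqref{eq:sol} gives $p_1\simeq0.1640+0.0160i$ and $p_2\simeq0.2334+0.0464i$, so $C\simeq0.078$.

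For large $N$, note that $P_m=p_m-x^2/2$ obeys $i\dot P_m=(2w-m)P_m-mx^2/2$. In both protocols $x$ and $T$ are $O(1/a)$, hence $p_m-p_m^P=O(a^{-3})$. The first term of Eq.~\eqref{eq:Cformula} then dominates and yields the ratio quoted in Sec.~\ref{sec:twostep}.

Finally, suppose that constant pulses of bounded duration gave $\mathcal I=o(\e^4)$. Then $x\to x^P$ and $y\to y^P$. Since $|x|\le2/|w|$, the pairs $(w,T)$ stay bounded, and at a limit point both equalities hold. A real nonzero $x$ requires $w\ne0$ and $e^{-iwT}=-1$. This gives $\operatorname{Im}y=T/w\ne0$, a contradiction.

\section{Weak-hopping limit of the dynamical Lie algebra}
\label{app:algebra}

Write $K=R+A+A^\dagger$, where $A=\sum_j\kappa_{j0}b_j^\dagger b_0$ moves a boson off site $0$ and $R$ contains the bonds that do not touch that site. Set
\begin{equation}
L=D+\e R,\qquad V=\e(A+A^\dagger),
\end{equation}
so that $H=L+V+\nu Q$. Then $[Q,A]=A$, $[Q,L]=0$, and $L\ket{N_0}=0$. The kernel of $Q$ is spanned by $\ket{N_0}$. We write $\ad_XY=[X,Y]$. Here and in Appendix~\ref{app:control}, $\e$ is real and sufficiently small.

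\subsection{The limit algebra}

Consider the operators
\begin{equation}
\ad_L^j(\e A),\qquad\ad_L^j(\e A^\dagger),\qquad j\ge0,
\label{eq:gens}
\end{equation}
and their nested commutators. Let $\g$ consist of their finite linear combinations, with convergent power series in $\e$ as coefficients. It is closed under commutators, Hermitian conjugation, $\ad_L$, and $\ad_Q$. Let $\kk$ be its anti-Hermitian part.

Convergent real power series form a principal ideal domain whose nonzero ideals are generated by powers of $\e$. By the Smith normal form, $\kk$ has a finite basis over this ring,
\begin{equation}
Y_n=\e^{m_n}Z_n(\e),\qquad n=1,\dots,q,
\end{equation}
with $Z_n$ analytic and the $Z_n(0)$ linearly independent. Every $X\in\g$ equals $\sum_nz_n(\e)Y_n$ with unique analytic coordinates, which are real for $X\in\kk$. We call $z(0)$ the \emph{limit} of $X$.

The structure constants in this basis are analytic. At $\e=0$ they define a Lie algebra $\kk_0$ on $\mathbb R^q$, whose complexification $\g_0$ is generated by the limits of the operators~\eqref{eq:gens}. This algebra is nilpotent. Indeed, a nested commutator of $l$ elements of $\g$ is $O(\e^l)$, so its limit vanishes once $l>\max_nm_n$. Let $G_0$ be the simply connected group of $\kk_0$. For this group and its complexification, the exponential map is a diffeomorphism.

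\subsection{Dressings}

We call $e^X$ with $X\in\g$ a \emph{dressing}; it is unitary when $X\in\kk$. Its limit is the group exponential of the limit of $X$.

Time-ordered exponentials of elements of $\g$ are dressings. To see this, let $\dot g=X(t)g$ and $g(0)=1$ on a bounded interval, where the coordinates $x(t,\e)$ of $X$ are piecewise continuous in $t$ and analytic in $\e$, uniformly in $t$. Magnus's equation~\cite{Magnus} for the coordinates of $\log g$ is
\begin{equation}
\dot z=\frac{\ad_z}{e^{\ad_z}-1}\,x,\qquad z(0)=0,
\label{eq:magnus}
\end{equation}
where $\ad_z$ is computed from the structure constants at $\e$. At $\e=0$ every $\ad_z$ is nilpotent, so the right-hand side is analytic near $\{\e=0\}\times\mathbb C^q$. The solution at $\e=0$ exists on the whole interval, since it is the logarithm of a path in the nilpotent group. It therefore persists for small $\e$, and is analytic in $\e$ and in any analytic parameters of $x$.

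Taking $X(t)$ piecewise constant shows that dressings form a group and that limits respect products. Passing to the interaction picture of $L+\nu Q$ shows that the propagator of any pulse is
\begin{equation}
\UU=e^{-i(TL+\theta Q)}k,\qquad\theta=\int_0^T\nu\,dt,
\label{eq:prop}
\end{equation}
with $k$ a unitary dressing. Conjugation by either factor preserves $\kk$.

We will also need a factorization. Let $\Lambda:\g\to\g$ act on coordinates as a real-linear map analytic in $\e$. Suppose that at $\e=0$ it preserves each term of the series $\g^{(1)}=\g_0$, $\g^{(j+1)}=[\g_0,\g^{(j)}]$. Then every dressing can be written as
\begin{equation}
g=e^{\Lambda X}e^{X-\Lambda X},\qquad X\in\g .
\label{eq:factor}
\end{equation}
Indeed, at $\e=0$ the logarithm of the right-hand side is $z$ plus commutator terms. Modulo $\g^{(j+1)}$, these terms depend only on $z$ modulo $\g^{(j)}$. The map is thus triangular, hence bijective with unit Jacobian. The analytic implicit function theorem extends the solution to small $\e$.

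\subsection{Transport of spectral projectors}
\label{app:kato}

Fix $\nu\ge0$ and let $H_\lambda=L+\nu Q+\lambda V$ for $0\le\lambda\le1$. Its eigenvalues form clusters within $O(\e)$ of those of $D+\nu Q$. Let $\Omega$ be the finite set of differences of the latter.

In coordinates, $\ad_{H_\lambda}$ acts on $\g$ as a matrix analytic in $\e$. For $\e\ne0$ the $Y_n$ are linearly independent operators, so the eigenvalues of this matrix are differences of eigenvalues of $H_\lambda$. By continuity they lie in $\Omega$ at $\e=0$. Cauchy's formula then shows that $F(\ad_{H_\lambda})$ maps $\g$ into $\g$, analytically in $\e$ and $\lambda$, for any $F$ holomorphic near $\Omega$.

Take $F=0$ near $0$ and $F(\omega)=-1/\omega$ near the other points of $\Omega$. Then $X_\lambda=F(\ad_{H_\lambda})V$ lies in $\kk$. By first-order perturbation theory, the projector $\Pi_\lambda$ onto the lowest cluster obeys $\partial_\lambda\Pi_\lambda=[X_\lambda,\Pi_\lambda]$, as in Kato's construction~\cite{Kato}. Integrating over $\lambda$ gives a unitary dressing $g$ with
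\begin{equation}
\Pi_1=g\,\Pi_0\,g^{-1}.
\label{eq:kato}
\end{equation}
For $\nu>0$ we have $\Pi_0=\ket{N_0}\bra{N_0}$, so the pinned ground state is $g\ket{N_0}$.

\subsection{The soliton is a unitarily dressed stack}
\label{app:dressed}

For $\nu=0$ we have $\Pi_1=\mathcal P_B$, while $\Pi_0$ projects onto the lowest cluster of $L$ and fixes $\ket{N_0}$. Let $\chi=1$ near the positive points of $\Omega$ and $\chi=0$ near the others. At $\e=0$ the map $\Lambda=\chi(\ad_L)$ is a polynomial in a derivation, so it preserves every $\g^{(j)}$. Equation~\eqref{eq:factor} gives $g^{-1}=e^{X_>}e^{X_\le}$, where $X_>$ maps each cluster of $L$ into strictly higher ones and $X_\le$ never maps into higher ones. Hence $\Pi_0X_>=0$, and $X_\le$ preserves the range of $\Pi_0$. By Eq.~\eqref{eq:kato},
\begin{equation}
\mathcal P_B\ket{N_0}=g\,\Pi_0\,e^{X_>}e^{X_\le}\ket{N_0}=g\,e^{X_\le}\ket{N_0}.
\end{equation}

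The dressing $ge^{X_\le}$ need not be unitary. We factor it again, now with $\Lambda X=X_+-X_+^\dagger$, where $X_+$ is the part of $X$ that raises $Q$. This choice is allowed because $X_+$ is a polynomial in $\ad_Q$ applied to $X$, and Hermitian conjugation preserves every $\g^{(j)}$. The operator $X-\Lambda X$ does not raise $Q$, so $\ket{N_0}$ is one of its eigenvectors. Therefore
\begin{equation}
\ket{\psi_P}\propto e^{X_+-X_+^\dagger}\ket{N_0},
\label{eq:dressed}
\end{equation}
and the operator on the right is a unitary dressing.

\section{Exact preparation in a time independent of the hopping}
\label{app:control}

Here we prove Result~1(ii). Set $\nu_*=\nu_{\max}/2$ and $H_*=L+V+\nu_*Q$. Our pulses consist of a fixed linear ramp from $0$ to $\nu_*$, an interval with $\nu=\nu_*+u(t)$, and a fixed ramp back to $0$.

We call $u$ a \emph{modulation} if it is continuous and piecewise linear, vanishes at both ends, has zero integral, and obeys $\max|u|<\nu_*$ and $\max|\dot u|<\sigma$. Modulations can be concatenated. In this appendix and the next, $T$ denotes the duration of $u$. Comparing Eq.~\eqref{eq:prop} for $u$ and for the zero modulation, we can write the propagator as
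\begin{equation}
\UU_u=e^{-iH_*T}k_u,
\end{equation}
with $k_u$ a unitary dressing. Appending an interval with $u=0$ does not change $k_u$. In the first two subsections, all dressings and all elements of $\kk$ stand for their limits.

\subsection{Regular modulations}
\label{app:regular}

Let $\Xi=\e(A-A^\dagger)$ and $\Xi_u(t)=\UU_u(t)^{-1}\Xi\,\UU_u(t)$. Since $[Q,H]=\Xi$, an integration by parts gives the response to a variation $\delta u$ with zero integral:
\begin{equation}
k_u^{-1}\delta k_u=\int_0^T\!dt\;\Xi_u(t)\int_0^t\!ds\;\delta u(s).
\label{eq:variation}
\end{equation}
In coordinates this identity holds for small $\e\ne0$, and hence in the limit. The inner integrals are dense in $L^2(0,T)$, so the possible responses fill the space $\mathcal S(u)=\operatorname{span}\{\Xi_u(t):0\le t\le T\}$. We call $u$ \emph{regular} if $\mathcal S(u)=\kk_0$. In that case, varying $q$ parameters of $u$ moves $k_u$ over a neighborhood in $G_0$ with nonzero Jacobian.

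If $u$ is followed by $u'$, the resulting space is
\begin{equation}
\mathcal S(u)+\UU_u^{-1}\mathcal S(u')\,\UU_u .
\label{eq:concat}
\end{equation}
Thus every continuation of a regular modulation is regular.

To show that one exists, let $\mathcal S$ be the sum of all the $\mathcal S(u)$. By Eq.~\eqref{eq:concat}, it is invariant under conjugation by every $\UU_u$. Differentiating this invariance with respect to $u$ gives $[\mathcal S(u),\mathcal S]\subset\mathcal S$, so $\mathcal S$ is a subalgebra. Taking $u=0$ and differentiating with respect to $T$ shows that it is invariant under $i\ad_{H_*}$. It contains $\Xi$ and
\begin{equation}
\ddot\Xi_u(0^+)=-[H_*,[H_*,\Xi]]+i\dot u(0^+)V,
\end{equation}
and hence $iV$. Its complexification therefore contains $\e A$ and $\e A^\dagger$, and is invariant under $\ad_L+\nu_*\ad_Q$. Since $\ad_Q=\pm1$ on the operators~\eqref{eq:gens}, it contains all of them. Hence $\mathcal S=\kk_0$.

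Now choose $u$ with $\dim\mathcal S(u)$ maximal. Equation~\eqref{eq:concat} implies $\UU_u^{-1}\mathcal S\,\UU_u\subset\mathcal S(u)$, so $u$ is regular.

\subsection{Controllability of the limit system}

Let $\alpha_t(g)=e^{-iH_*t}ge^{iH_*t}$. Its generator on $\kk_0$ is the derivation $-i\ad_{H_*}$, whose spectrum is imaginary by Appendix~\ref{app:algebra}. The generalized kernel $\mathfrak h$ of this derivation is a subalgebra; let $G_*=\exp\mathfrak h$. A modulation acts on $G_0/G_*$ by the bijection
\begin{equation}
gG_*\mapsto\alpha_T(k_ug)G_*,
\label{eq:action}
\end{equation}
and this action is compatible with concatenation.

We claim that any point can be steered to any other. Related results for linear systems on solvable groups are due to Da Silva~\cite{DaSilva}. His controllability criterion assumes an open reachable set, so we argue directly.

Let $\kk^{(1)}=\kk_0$ and $\kk^{(j+1)}=[\kk_0,\kk^{(j)}]$, and define
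\begin{equation}
\mathcal M_j=G_0/\exp(\mathfrak h+\kk^{(j)}).
\end{equation}
The action descends to each $\mathcal M_j$. The space $\mathcal M_1$ is a point, and $\mathcal M_j=G_0/G_*$ for large $j$. Assume the claim for $\mathcal M_j$, and consider the fiber of $\mathcal M_{j+1}\to\mathcal M_j$ over the identity coset. Every point of $\mathcal M_{j+1}$ can be steered into this fiber and can be reached from it. It remains to steer within the fiber.

The fiber consists of the cosets of $e^v$ with $v\in\kk^{(j)}$. It is the vector space
\begin{equation}
\mathcal E=(\mathfrak h+\kk^{(j)})/(\mathfrak h+\kk^{(j+1)}),
\end{equation}
on which the derivation has no zero eigenvalue. Since $\kk^{(j)}$ is central modulo $\kk^{(j+1)}$, a modulation that fixes the identity coset of $\mathcal M_j$ acts on $\mathcal E$ as $v\mapsto\alpha_Tv+v_u$ for some vector $v_u$.

There is a regular modulation of this kind: start with any regular one and steer back in $\mathcal M_j$. By appending an interval with $u=0$, we can ensure that $\alpha=\alpha_T$ has no eigenvalue $1$ on $\mathcal E$. By regularity, nearby modulations of the same duration realize every shift in $v_u+\mathcal B$, for some ball $\mathcal B$ about $0$. Placing the origin at the fixed point of $v\mapsto\alpha v+v_u$, we can apply any of the maps
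\begin{equation}
v\mapsto\alpha v+v',\qquad v'\in\mathcal B .
\end{equation}

The points reachable from $0$ form the set $\bigcup_n\sum_{k=0}^{n-1}\alpha^k\mathcal B$. Those that can be steered to $0$ form $\bigcup_n\sum_{k=1}^{n}\alpha^{-k}\mathcal B$. Both sets are convex and symmetric. If either were a proper subset of $\mathcal E$, a nonzero linear functional $\ell$ would be bounded on it. This would give $\sum_k\|\ell\circ\alpha^{\pm k}\|<\infty$, which is impossible because all eigenvalues of $\alpha$ have modulus one. The claim follows by induction.

\subsection{Continuation to nonzero hopping}

Let $\ket\phi$ be the ground state of $H_*$. Let $\ket{\psi_{\rm in}}$ be the stack after the first ramp, and let $\ket{\psi_{\rm out}}$ be the state that the last ramp maps to $\ket{\psi_P}$. By Eqs.~\eqref{eq:prop}, \eqref{eq:kato}, and~\eqref{eq:dressed}, there are unitary dressings with $\ket{\psi_{\rm in}}\propto g_{\rm in}\ket\phi$ and $\ket{\psi_{\rm out}}\propto g_{\rm out}\ket\phi$.

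Starting from the coset of $g_{\rm in}$, apply a regular modulation and then steer to the coset of $g_{\rm out}$. This yields a regular modulation $u$ and an element $h\in G_*$ such that
\begin{equation}
\alpha_T(k_ug_{\rm in})=g_{\rm out}h
\label{eq:solve}
\end{equation}
holds in the limit.

We extend $h$ to a unitary dressing as follows. Choose $X\in\kk$ with limit $\log h$, and replace it by $\chi_0(\ad_{H_*})X$, where $\chi_0=1$ near $0$ and $\chi_0=0$ near the rest of $\Omega$. The limit is unchanged. The new operator preserves each cluster of $H_*$, and the lowest cluster contains only $\ket\phi$. Hence $h\ket\phi\propto\ket\phi$ for all small $\e$.

In coordinates, Eq.~\eqref{eq:solve} is a system of $q$ real equations, analytic in $\e$ and in $q$ linear parameters of $u$. It holds at $\e=0$, with nonzero Jacobian by regularity. The implicit function theorem gives an analytic solution for $|\e|<\e_0$, with fixed ramp times and fixed $T$. The strict bounds on $u$ and $\dot u$ persist for small $\e_0$. Finally,
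\begin{equation}
\UU_ug_{\rm in}\ket\phi=\alpha_T(k_ug_{\rm in})\,e^{-iH_*T}\ket\phi\propto g_{\rm out}\ket\phi ,
\end{equation}
which proves Result~1(ii).

\section{Exact preparation at arbitrary hopping}
\label{app:finite}

Here $\e>0$ is fixed. Let $\g_\e$ be the complex matrix Lie algebra generated by the operators~\eqref{eq:gens}, and let $G_\e$ be the connected Lie group of its anti-Hermitian part. We show that admissible pulses reach every state in $\mathcal W=\g_\e\ket{N_0}$, and that $\mathcal W$ contains the soliton.

\paragraph*{A rank-one operator:}
Write $A\propto S_-=c^\dagger b_0$, where $c=\sum_{j\ne0}c_jb_j$ is a normalized mode with real $c_j$. The operators $S_-$, $S_+=S_-^\dagger$, and $S_z=[S_+,S_-]/2$ belong to $\g_\e$ and obey the spin commutation relations. The algebra also contains
\begin{equation}
[S_-,[S_-,L]]=-\Big(c^{\dagger2}+\sum_jc_j^2b_j^{\dagger2}\Big)b_0^2,
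\end{equation}
and hence each of its components in the eigenspaces of $\ad_{S_z}$. Expanding $b_j^\dagger$ in $c^\dagger$ and orthogonal modes, we find that the component with eigenvalue $-2$ is $-(1+\sum_jc_j^4)S_-^2$. Thus $S_-^2\in\g_\e$. The identity
\begin{equation}
[[S_+,S_-^2],S_-^k]=-4kS_-^{k+1}
\end{equation}
then gives all higher powers. On the $N$-boson space, $S_-^N=N!\ket{N_c}\bra{N_0}$, where $\ket{N_c}$ has all the bosons in mode $c$. Therefore $Z=\ket{N_0}\bra{N_c}$ and $Z^\dagger$ lie in $\g_\e$.

\paragraph*{Invariance of $\mathcal W$:}
The space $\mathcal W$ contains $\ket{N_0}\propto S_z\ket{N_0}$ and $\ket{N_c}=Z^\dagger\ket{N_0}$. Let $X,Y\in\g_\e$. Expanding $[X,Z^\dagger]\ket{N_0}\in\mathcal W$ shows that $X\ket{N_c}\in\mathcal W$. In particular, $[X,[Y,Z]]\ket{N_c}\in\mathcal W$. This vector is $XY\ket{N_0}$ plus multiples of $X\ket{N_0}$, $Y\ket{N_0}$, and $\ket{N_0}$. Hence $\mathcal W$ is invariant under $\g_\e$. It is also invariant under $L$ and $Q$, which normalize $\g_\e$ and annihilate $\ket{N_0}$. It therefore contains $\ket{\psi_P}$, $\ket{\psi_{\rm in}}$, and $\ket{\psi_{\rm out}}$.

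\paragraph*{Reachability:}
Up to a multiple of $\ket{N_0}$, we have $X\ket{N_0}=(X_+-X_+^\dagger)\ket{N_0}$. The $G_\e$ orbit of the stack is thus open in the projective space of $\mathcal W$. An open orbit of a group of isometries is also closed, so $G_\e$ acts transitively on that space.

The argument of Appendix~\ref{app:regular} applies unchanged with $G_\e$ in place of $G_0$, and provides a regular modulation. Consequently the rays $\UU_u\ket{\psi_{\rm in}}$ cover a nonempty open set. The closure of the semigroup $\{\UU_u\}$ is a compact semigroup of unitaries, hence a group. By regularity, it contains a neighborhood of the identity of $G_\e$, and so all of $G_\e$. The rays $\UU_{u'}^{-1}\ket{\psi_{\rm out}}$ are therefore dense, and one of them lies in the open set above. Then $\UU_{u'}\UU_u\ket{\psi_{\rm in}}\propto\ket{\psi_{\rm out}}$, which proves Result~1(i). This last step is the standard recurrence argument for compact groups~\cite{JS}.

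\section{Derivation of the speed limit}
\label{app:limit}

\subsection{Generating functions for the tails}

Orient the chain so that it contains the sites $1,\dots,r$. A Fock state at distance $d=\sum_j|j|n_j$ first appears at order $\e^d$, both in the Dyson series and in Eq.~\eqref{eq:resolvent}. Only hops directed away from site $0$ contribute at that order. The leading amplitudes are thus those of a BH model with one-way hopping, which we may take on the infinite chain. That model is known to be solvable by Bethe ansatz~\cite{BC,Zheng}. We need only its bound states, which we verify directly.

For $0\le k\le N$ and $x_1\ge\dots\ge x_k\ge1$, define a linear functional $\Phi_k$ by
\begin{equation}
\Phi_k\big[b_0^{\dagger\,N-k}b_{x_1}^\dagger\cdots b_{x_k}^\dagger\ket{\rm vac}\big]
=\prod_{m=1}^k(\rho-m+1)^{x_m-1},
\end{equation}
and let it vanish on all other Fock states. We regard it as a power series in $\rho$. The coefficient of $\rho^l$ involves only states with $x_1\le l+1$, and hence with $d\le N(l+1)$.

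Suppose that a site $x\ge1$ holds the bosons labeled $m_0+1,\dots,m_0+n$. An outward hop from it multiplies the value of $\Phi_k$ by $n(\rho-m_0)$. Adding the interaction energy $-n(n-1)/2$ of that site gives $\sum_{m=m_0+1}^{m_0+n}(\rho-m+1)$. We sum over sites and add the constant in $D$ and the energy of site $0$. This shows that $\Phi_k$ is a left eigenvector of $D$ plus the outward hops from sites other than $0$, with eigenvalue
\begin{equation}
E_k=k(N-k+\rho).
\end{equation}
Moreover, $\Phi_kA=(N-k+1)\Phi_{k-1}$.

Take the initial state to be $b_0^{\dagger N}\ket{\rm vac}$. Let $F_k$ be $(N-k)!/N!$ times the value of $\Phi_k$ on the leading amplitudes, with the powers of $\e$ removed. Then $F_0=1$ and $i\dot F_k=(E_k+k\nu)F_k+F_{k-1}$. At the final time,
\begin{multline}
F_k[f](\rho)=(-i)^k\int_{s_1>\dots>s_k>0}d^ks\\
\times\prod_{m=1}^kf(s_m)\,e^{-i(N+1-2m+\rho)s_m},
\label{eq:Fk}
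\end{multline}
where $f(s)=\exp(-i\int_{T-s}^T\nu\,dt)$ for $s\le T$ and $f(s)=0$ for $s>T$.

For the soliton, Eq.~\eqref{eq:resolvent} gives instead the sum of the residues of $\prod_{m=0}^k(z-E_m)^{-1}$ near $z=0$. For $k=1$ only $z=0$ contributes, while for $k=N$ so does $z=N\rho$. The results are
\begin{equation}
F_1^P=-\frac1{a+\rho},\qquad F_N^P=\gamma(-\rho)+\gamma(\rho),
\label{eq:FP}
\end{equation}
where $1/\gamma(\rho)=N!\prod_{m=0}^{N-1}(\rho-m)$. The poles at $\rho=0$ cancel, so both functions are analytic for $|\rho|<1$. For comparison, setting $f=1$ on the whole half-line gives, for $\operatorname{Im}\rho<0$,
\begin{equation}
F_1[1]=-\frac1{a+\rho},\qquad F_N[1]=\gamma(-\rho).
\label{eq:Fone}
\end{equation}

\subsection{Matching conditions}

Assume the hypothesis of Result~3. The stack amplitude tends to one in both $\ket{\psi(T)}$ and $\ket{\psi_P}$, and the Dyson remainders are bounded independently of $\nu$. Hence the leading amplitudes with $d\le r$ converge to those of the soliton.

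Along a subsequence, the functions $f$ converge weak-$*$ in $L^\infty$ to some $f$ with $|f|\le1$, supported in $[0,\tau]$. The products in Eq.~\eqref{eq:Fk} then converge against every integrable kernel, since sums of product kernels are dense in $L^1$. Therefore the functions
\begin{equation}
\Delta_k=F_k[f]-F_k^P,\qquad k=1,N,
\end{equation}
have a zero of order at least $j=\lfloor r/N\rfloor$ at $\rho=0$. The condition at $d=1$ also gives $\tau\ge1/a$.

\subsection{The two tails are incompatible for $\tau\ll r^2$}

If Eq.~\eqref{eq:limit} failed for every $c_N>0$, there would be a sequence of such triples $(r,\tau,f)$ with $\tau/r^2\to0$. Since $\tau\ge1/a$, we would have $j\to\infty$. Enlarging $\tau$ if necessary, we may assume $j\le\tau=o(j^2)$. Below, constants are independent of the position in this sequence.

Set $\varrho=j/(N\tau)\le1/2$. For $|\rho|\le\varrho$, Eq.~\eqref{eq:Fk} gives $|\Delta_k|\le\tau^Ne^j+O(1)$. The Schwarz lemma for a zero of order $j$ then yields, for large $j$,
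\begin{equation}
|\Delta_k(\rho)|\le e^{-j}\quad\text{for }|\rho|\le e^{-3}\varrho .
\label{eq:small}
\end{equation}

Now consider the circle $|\rho+i/4|=1/4$, on which $|\operatorname{Im}\rho|=2|\rho|^2$. Equation~\eqref{eq:Fk} gives $|F_k[f]|\le|\operatorname{Im}\rho|^{-k}$. The positive part of $\log|\Delta_k|$ therefore has a uniformly bounded integral over the circle. Equation~\eqref{eq:small} holds on an arc of length at least $2e^{-3}\varrho$. At any fixed interior point $\rho$, the Poisson kernel is bounded above and below by positive constants. Since $\log|\Delta_k|$ is subharmonic,
\begin{equation}
\log|\Delta_k(\rho)|\le C_1-C_2\,j^2/\tau\longrightarrow-\infty,
\end{equation}
where $C_1$ and $C_2>0$ depend only on $N$ and $\rho$.

Let $f_\infty$ be a weak-$*$ limit point of the sequence on $(0,\infty)$. For $\operatorname{Im}\rho<0$ the kernels in Eq.~\eqref{eq:Fk} are integrable, so $F_k[f_\infty]=F_k^P$ inside the circle for $k=1$ and $k=N$. For $k=1$, Eq.~\eqref{eq:Fone} and the uniqueness of the Laplace transform give $f_\infty=1$ almost everywhere. For $k=N$, Eqs.~\eqref{eq:FP} and~\eqref{eq:Fone} then give $\gamma(\rho)=0$. This is impossible, and Result~3 follows.

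\begin{thebibliography}{99}

\bibitem{Hacohen} S. Hacohen-Gourgy, V. V. Ramasesh, C. De Grandi, I. Siddiqi, and S. M. Girvin, Phys. Rev. Lett. \textbf{115}, 240501 (2015).

\bibitem{Mansikkamaki} O. Mansikkam\"aki, S. Laine, A. Piltonen, and M. Silveri, PRX Quantum \textbf{3}, 040314 (2022).

\bibitem{Scott} A. C. Scott, J. C. Eilbeck, and H. Gilh{\o}j, Physica D \textbf{78}, 194 (1994).

\bibitem{Naldesi} P. Naldesi \emph{et al.}, Phys. Rev. Lett. \textbf{122}, 053001 (2019).

\bibitem{Blain23} B. Blain, G. Marchegiani, J. Polo, G. Catelani, and L. Amico, Phys. Rev. Research \textbf{5}, 033130 (2023).

\bibitem{Blain26} B. Blain, G. Marchegiani, L. Amico, and G. Catelani, Quantum solitons and their quantum walks in transmon arrays, arXiv:2606.19339.

\bibitem{Kale} A. Kale \emph{et al.}, Schrieffer-Wolff transformations for experiments: Dynamically suppressing virtual doublon-hole excitations in a Fermi-Hubbard simulator, arXiv:2203.07366.

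\bibitem{Motzoi} F. Motzoi and F. K. Wilhelm, Improving frequency selection of driven pulses using derivative-based transition suppression, arXiv:1310.8363.

\bibitem{JS} V. Jurdjevic and H. J. Sussmann, J. Differential Equations \textbf{12}, 313 (1972).

\bibitem{Giorda} P. Giorda, P. Zanardi, and S. Lloyd, Universal quantum control in irreducible state-space sectors: Application to bosonic and spin-boson systems, arXiv:quant-ph/0308133.

\bibitem{Burgarth} D. Burgarth, S. Bose, C. Bruder, and V. Giovannetti, Phys. Rev. A \textbf{79}, 060305(R) (2009).

\bibitem{Stojanovic} V. M. Stojanovi\'c, T. Calarco, and A. Muratori, Harnessing subspace controllability: Dynamical generation of Dicke states in Heisenberg-coupled qubit arrays with a single local control, arXiv:2512.24406.

\bibitem{Singer} N. C. Singer and W. P. Seering, J. Dyn. Syst. Meas. Control \textbf{112}, 76 (1990).

\bibitem{IW} E. \.In\"on\"u and E. P. Wigner, Proc. Natl. Acad. Sci. USA \textbf{39}, 510 (1953).

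\bibitem{RS} L. P. Rothschild and E. M. Stein, Acta Math. \textbf{137}, 247 (1976).

\bibitem{Magnus} W. Magnus, Commun. Pure Appl. Math. \textbf{7}, 649 (1954).

\bibitem{Kato} T. Kato, J. Phys. Soc. Jpn. \textbf{5}, 435 (1950).

\bibitem{DaSilva} A. Da Silva, Controllability of linear systems on solvable Lie groups, arXiv:1411.5979; see also Existence and uniqueness of control sets with a nonempty interior for linear control systems on solvable groups, arXiv:2501.07757.

\bibitem{BC} A. Borodin and I. Corwin, Probab. Theory Relat. Fields \textbf{158}, 225 (2014).

\bibitem{Zheng} M. Zheng, Y. Qiao, Y. Wang, J. Cao, and S. Chen, Exact solution of the Bose Hubbard model with unidirectional hopping, arXiv:2305.00439.

\end{thebibliography}

\end{document}
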